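\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\title{Ordered Trees Forced by Large Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{ordered graph} is a graph with a linear order on its vertices. We call
an ordered graph $H$ \emph{forced} if every ordered graph of sufficiently large
chromatic number contains $H$ as an ordered subgraph. In the absence of an
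order, the forced graphs are the forests. Axenovich, Rollin and Ueckerdt
discovered that some ordered trees are not forced, and left open the problem of
deciding which ones are.

We solve this problem. A connected ordered graph is forced if and only if it is
a concatenation of so-called z-trees, and in that case chromatic number $2k$
suffices to force it, where $k$ is its number of edges.

The main step is a construction based on repeated inflation. It turns any class
of ordered graphs of unbounded average degree into graphs of unbounded chromatic
number, without creating any new connected pattern whose vertices have all their
neighbors on one side.
\end{abstract}

\section{Introduction}

A graph of large chromatic number has a subgraph of large minimum degree, and
therefore contains every small forest. By the theorem of Erd\H os~\cite{erdos}
on graphs of large girth, it need not contain anything else. Once the vertices
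are linearly ordered and subgraphs are required to respect the order, both
halves of this picture change. Large degree no longer forces an increasing path
with two edges, although large chromatic number does. And some ordered paths can
be avoided by graphs of arbitrarily large chromatic number.

The latter phenomenon was discovered by Axenovich, Rollin and
Ueckerdt~\cite{aru}. Let $f(H)$ be the supremum of the chromatic numbers of the
ordered graphs that avoid an ordered graph~$H$, and call $H$ \emph{forced} if
$f(H)$ is finite. They showed that $H$ is not forced if it contains a cycle, one
of five small forests called bonnets, or one of infinitely many so-called
tangled paths. They also determined the forced graphs that have no crossing
edges. For connected graphs in general, they reduced the question to a family of
`monotonically alternating' trees, and left this family open. As far as we know,
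it has remained open since.

In this paper we determine all the connected forced graphs
(Theorem~\ref{thm-main}). The answer involves the z-trees of F\"uredi,
Kostochka, Mubayi and Verstra\"ete~\cite{fkmv}, which are the ordered trees
forced by large average degree. We prove that a connected ordered graph is
forced if and only if it is obtained by placing z-trees in a row, with the last
vertex of each identified with the first vertex of the next. In particular,
bonnets and tangled paths are not the only obstructions: the path $Q$ on the
vertices $1<2<3<4<5$ with edges $15$, $35$, $34$, $24$ contains none of them,
and yet it is not forced. We do not classify the disconnected forced graphs.

That concatenations of z-trees are forced follows from known arguments. The new
part is the converse, which calls for new graphs of large chromatic number. We
obtain them by a method resembling one that Jel\'\i nek and Valtr~\cite{jv} developed
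for a different purpose, namely to show that certain permutation classes cannot
be split into smaller ones. We explain the connection in
Subsection~\ref{ssec-related}. The resulting construction
(Theorem~\ref{thm-transfer}) is quite general, and has consequences for
unordered graphs as well.

\subsection{Basic notions}

\subsubsection*{Containment}
All graphs are finite and simple. An ordered graph $G$ \emph{contains} an
ordered graph $H$ if there is an order-preserving injection $V(H)\to V(G)$ that
maps edges to edges. Its image is an \emph{occurrence} of $H$, and need not be
induced. If there is no occurrence, $G$ \emph{avoids}~$H$. We picture the
vertices on a horizontal line, and speak of left and right neighbors, and of the
first and the last vertex. The \emph{reflection} of an ordered graph is obtained
by reversing its order.

We say that $H$ is \emph{linear} if the ordered graphs avoiding $H$ have bounded
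average degree. Both being linear and being forced are preserved by reflection
and by taking subgraphs. We write $[c]=\{1,\dotsc,c\}$, and by a
\emph{$c$-coloring} we always mean a proper coloring with colors from~$[c]$.

\subsubsection*{Strands}
A vertex is a \emph{source} if it has a right neighbor, and a \emph{sink} if it
has a left neighbor. An ordered graph is \emph{polar} if none of its vertices is
both a source and a sink. It is \emph{separated} if every source is strictly to
the left of every sink. Thus, separated graphs are polar.

Consider the smallest equivalence relation on the edges of an ordered graph in
which two edges are equivalent whenever they have the same left end or the same
right end. The subgraphs formed by the equivalence classes are the
\emph{strands} of the graph. The sources and sinks \emph{of a strand} are
determined by the edges of that strand alone. The following properties are
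immediate.

\begin{observation}\label{obs-strand}
Strands are connected, and a connected polar graph with at least one edge is a
single strand. Every vertex belongs to at most two strands: one containing the
edges to its left neighbors, and one containing the edges to its right
neighbors. An occurrence of $H$ in $G$ maps each strand of $H$ into a single
strand of $G$, taking sources to sources and sinks to sinks.
\end{observation}

\subsubsection*{Concatenations and z-trees}
The \emph{concatenation} $H_1\circ H_2$ is obtained by placing $H_1$ to the left
of $H_2$ and identifying the last vertex of $H_1$ with the first vertex
of~$H_2$.

An \emph{increasing tree} is an ordered graph that can be built from a single
edge by repeating the following two steps in any order:
\begin{itemize}
\item add a new first vertex, adjacent to the current last vertex;
\item add a new last vertex, adjacent to the current first vertex.
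\end{itemize}
At every stage, the first and the last vertex are adjacent.

Let $T$ be an increasing tree with first vertex $i$ and last vertex $j$, and let
$a,b\ge0$. We let $T(a,b)$ denote the tree obtained from $T$ by adding $a$ leaves
adjacent to $j$ to the left of $i$, and $b$ leaves adjacent to $i$ to the right
of~$j$. The trees of this form are the \emph{z-trees}~\cite{fkmv}. Every z-tree
is separated, and its reflection is a z-tree. If $a=0$ or $b=0$, then $T(a,b)$
is itself an increasing tree.

\subsection{Density, splittings and inflations}\label{ssec-related}

The number of edges of ordered graphs with a forbidden subgraph has been studied
extensively; see Pach and Tardos~\cite{pt}. F\"uredi, Kostochka, Mubayi and
Verstra\"ete~\cite{fkmv} proved that the linear ordered trees are exactly the
z-trees. Every linear graph is forced. A graph that is not linear, however, may
well be forced, since the dense graphs avoiding it may all have small chromatic
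number. The standard dense examples avoiding the path $Q$, which go back to
F\"uredi~\cite{furedi} and to Bienstock and Gy\H ori~\cite{bg}, are bipartite.
Our task is to convert such examples into graphs of large chromatic number.
(Coloring ordered graphs with a forbidden pattern has also been studied from the
algorithmic side~\cite{hls,bdprz}. That work concerns induced subgraphs, and is
independent of ours.)

Jel\'\i nek and Valtr~\cite{jv} study colorings of permutations in which each
color avoids a pattern. To show that few colors do not suffice, they
\emph{inflate} some elements of a permutation, replacing each by a block in
which every coloring must already exhibit all the behavior they need. Choosing a
suitable element from each block then recovers the original permutation with a
prescribed coloring. In this way they prove that wreath-closed classes are
unsplittable, and they transfer lower bounds from circle graphs to permutations.

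Our scheme is similar. We inflate each source of a dense graph $F$ by a block
that is already hard to color, and we attach new sinks to vertices chosen from
the blocks. The difficulty is that we cannot afford all the edges of an
inflation. In order not to create a forbidden pattern, we may use each vertex of
a block in only one copy of $F$, and the coloring can then be tailored to that
copy. We overcome this by tracking, instead of the color of a vertex, the set of
colors on its neighbors. These sets are determined by the coloring of a tiny
part of the block, so a random choice of the copies of $F$ works against all
colorings at once.

Some of the other ingredients are classical. Joining new vertices to
representatives of disjoint blocks is the idea of Zykov's
construction~\cite{zykov}, and sets of colors appear in the analysis of shift
graphs~\cite{eh}. A union bound over the colorings of a small random set of
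vertices is used in Alon's proof that large degree implies large choice
number~\cite{alon}.

In Section~\ref{sec-forced}, we show that concatenations of z-trees are forced,
and we identify the connected linear graphs. In Section~\ref{sec-notforced}, we
present the construction and deduce the classification. The only external result
that our proofs use is Hoeffding's inequality.

\section{Forced graphs and linear graphs}\label{sec-forced}

The results of this section are essentially known. We include short proofs to
keep the paper self-contained. The first lemma appears in~\cite{aru}. Its proof
is the argument by which Jel\'\i nek and Valtr~\cite{jv} split a class that fails
to amalgamate over a single point.

\begin{lemma}\label{lem-concat}
For any nonempty ordered graphs $H_1$ and $H_2$, we have
$f(H_1\circ H_2)\le f(H_1)+f(H_2)$.
\end{lemma}
\begin{proof}
Let $G$ avoid $H_1\circ H_2$. Call a vertex blue if it is the last vertex of an
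occurrence of $H_1$ in $G$, and red otherwise. The red vertices induce a graph
avoiding~$H_1$. The blue vertices induce a graph avoiding $H_2$, because an
occurrence of $H_2$ starting at a blue vertex extends to an occurrence of
$H_1\circ H_2$. We color these two graphs with disjoint sets of colors.
\end{proof}

\begin{lemma}\label{lem-ztree}
If $Z$ is a z-tree with $k$ edges, then every ordered graph with $n$ vertices
and more than $(k-1)n$ edges contains~$Z$. Consequently, $Z$ is linear and
$f(Z)\le 2k-1$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. If $k>1$, we can write
$Z=T(a,b)$ with $a+b\ge1$. Let $G$ have $n$ vertices and more than $(k-1)n$
edges. At each vertex, mark the edges to its $a$ leftmost left neighbors and to
its $b$ rightmost right neighbors, marking all the edges on a side if there are
not enough of them. More than $(k-a-b-1)n$ edges are unmarked, so the unmarked
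edges contain an occurrence of~$T$. Let $i$ and $j$ be its first and last
vertex. Since $ij$ is an unmarked edge, $j$ has $a$ neighbors to the left of
$i$, and $i$ has $b$ neighbors to the right of~$j$. Hence $G$ contains~$Z$.

It follows that every nonempty subgraph of a $Z$-avoiding graph has a vertex of
degree at most $2k-2$, which gives the bound on $f(Z)$.
\end{proof}

We now show that no other connected graph is linear. We need two families of
dense graphs, both defined by differences that are powers of two. Here
$1=2^0$ counts as a power of two.

\begin{lemma}\label{lem-leaf}
Let $C$ be a connected linear graph with at least two vertices. Then $C$ is
separated, and its first or its last vertex has degree one.
\end{lemma}
\begin{proof}
Separated complete bipartite graphs have unbounded average degree, so one of
them contains~$C$. Hence $C$ is separated.

Let $D_n$ be the ordered graph on $[n]$ in which $x<y$ are adjacent when $y-x$
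is a power of two. These graphs also have unbounded average degree, so we may
regard $C$ as a subgraph of some~$D_n$. Let $x$ and $y$ be the first and the
last vertex of $C$, and let $M$ be the largest difference between the ends of an
edge of~$C$. If $x$ has two neighbors in $C$, one of them is at most $x+M/2$. If
$y$ has two neighbors in $C$, one of them is at least $y-M/2$. The former is a
sink and the latter is a source, so $y-M/2<x+M/2$. This contradicts $y-x\ge M$.
\end{proof}

Call a source $\ell$ \emph{overloaded} if it has two right neighbors, each of
which has a neighbor to the left of~$\ell$.

\begin{lemma}\label{lem-overload}
A linear tree has no overloaded source.
\end{lemma}
\begin{proof}
A tree with an overloaded source contains one of the two paths on the vertices
$1<2<3<4<5$ with the edge sets
\[
 Q=\{15,24,34,35\}\quad\text{and}\quad Q^*=\{14,25,34,35\}.
\]
We show that neither is linear. Consider the bipartite graph with vertices
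$x_1,\dotsc,x_n$ and $y_1,\dotsc,y_n$, in which $x_i$ is adjacent to $y_j$ when
$i-j$ is a power of two. Its average degree tends to infinity with~$n$.

Suppose that $x_i$ is adjacent to $y_j$ and $y_{j'}$, with $j<j'$. Then
$i-j=2^p$ and $i-j'=2^q$ for some $p>q$. If $x_a$ is a neighbor of $y_j$ with
$a<i$, and $x_b$ is any neighbor of $y_{j'}$, then
\[
 a\le j+2^{p-1}=i-2^{p-1}\le i-2^q=j'<b.
\]
Thus the graph avoids $Q$ under the order $x_1,\dotsc,x_n,y_1,\dotsc,y_n$, and
it avoids $Q^*$ under the order $x_1,\dotsc,x_n,y_n,\dotsc,y_1$.
\end{proof}

\begin{proposition}[cf.~\cite{fkmv}]\label{pro-linear}
A connected ordered graph with at least one edge is linear if and only if it is
a z-tree.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-ztree}, z-trees are linear. For the converse, let $C$ be
connected and linear, and proceed by induction on its number of vertices, which
we may assume to be at least three. By Lemma~\ref{lem-leaf} and reflection, we
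may assume that the first vertex $x$ of $C$ has a single neighbor~$r$. The graph
$C-x$ is connected and linear, so it is a z-tree $T(a,b)$. We choose this
representation so that either $a=b=0$ or $a,b\ge1$. Let $i$ and $j$ be the first
and the last vertex of~$T$. Note that $C$ is a separated tree, and has no
overloaded source by Lemma~\ref{lem-overload}.

If $r=j$, then $C=T(a+1,b)$. If $r>j$, then $a,b\ge1$, and the neighbors $j$ and
$r$ show that $i$ is overloaded, which is impossible.

Suppose that $r<j$. Then $r$ is a sink of $T$, so it was the last vertex at some
stage of the construction of~$T$. Let $T_0$ be the latest such stage, and let
$\ell$ be the first vertex of~$T_0$. Then $\ell$ is adjacent to $r$, and the
construction continues by adding one or more new last vertices adjacent
to~$\ell$. If a new first vertex is ever added afterwards, the earliest one is
adjacent to a neighbor $r'>r$ of~$\ell$. Then $r$ and $r'$ show that $\ell$ is
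overloaded in~$C$. Therefore $\ell=i$ and $T=T_0(0,b')$ for some $b'\ge1$. If
$a\ge 1$, then $r$ and $j$ show that $i$ is overloaded. Hence $a=b=0$, and
$C=T_0(1,b')$.
\end{proof}

\section{Graphs that are not forced}\label{sec-notforced}

We can now state the classification.

\begin{theorem}\label{thm-main}
For a connected ordered graph $H$ with $k\ge1$ edges, the following statements
are equivalent:
\begin{itemize}
\item[(a)] $H$ is forced.
\item[(b)] $H=Z_1\circ Z_2\circ\dotsb\circ Z_m$ for some z-trees
$Z_1,\dotsc,Z_m$.
\item[(c)] $f(H)\le 2k-1$.
\end{itemize}
\end{theorem}

Lemmas~\ref{lem-concat} and~\ref{lem-ztree} show that (b) implies (c), and (c)
trivially implies~(a). The remaining implication rests on the following general
result.

\begin{theorem}\label{thm-transfer}
Let $\cB$ be a class of ordered graphs that is closed under taking subgraphs and
has unbounded average degree. Then for every $c$ there is an ordered graph $G$
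with $\chi(G)>c$ whose strands are all polar and belong to~$\cB$.
\end{theorem}

In Subsection~\ref{ssec-fans}, we extract from $\cB$ the graphs that we are going
to inflate. In Subsection~\ref{ssec-transfer}, we prove
Theorem~\ref{thm-transfer}, together with an additional property of the
graph~$G$. In Subsection~\ref{ssec-main}, we deduce Theorem~\ref{thm-main}, and
Subsection~\ref{ssec-more} contains two further applications.

\subsection{Fans}\label{ssec-fans}

\begin{definition}
Let $d$ and $K$ be positive integers. A \emph{$(d,K)$-fan} is an ordered graph
whose vertices are partitioned into two nonempty sets $U$ and $R$ so that
\begin{itemize}
\item every edge has its left end in $U$ and its right end in $R$,
\item every vertex of $R$ has degree exactly $d$, and
\item $|R|\ge K|U|$.
\end{itemize}
A class of ordered graphs is \emph{rich} if it is closed under taking subgraphs
and contains a $(d,K)$-fan for all $d$ and~$K$.
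\end{definition}

The sets $U$ and $R$ may be interleaved in the order. The class of all ordered
graphs is obviously rich.

\begin{lemma}\label{lem-fan}
If $\cB$ is closed under taking subgraphs and has unbounded average degree, then
either $\cB$ or the class of reflections of its members is rich.
\end{lemma}
\begin{proof}
Let $D$ be a positive integer, and take a member of $\cB$ with $n$ vertices and
at least $4Dn$ edges. Split its vertices uniformly at random into two parts, and
keep the edges whose left end is in the first part and whose right end is in the
second. For some outcome, at least $Dn$ edges are kept. By repeatedly deleting
vertices of degree less than $D$, we obtain a nonempty graph $B_D\in\cB$ of
minimum degree at least~$D$. It is polar. Let $U_D$ be its set of sources and
$R_D$ its set of sinks. After reflecting the whole class if necessary, we may
assume that $|R_D|\ge|U_D|$ for infinitely many~$D$.

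Given $d$ and $K$, choose such a $D$ so large that a binomial random variable
with parameters $D$ and $1/(2K)$ is at least $d$ with probability at least
$3/4$. Put each vertex of $U_D$ into a set $U$ independently with probability
$1/(2K)$, and let $R$ consist of the vertices of $R_D$ with at least $d$
neighbors in~$U$. The expectation of $|R|-K|U|$ is at least
$\frac34|R_D|-\frac12|U_D|$, which is positive. Fix an outcome with $|R|>K|U|$.
Then $R$ is nonempty, and hence so is~$U$. Keeping exactly $d$ edges from each
vertex of $R$ to $U$, we get a $(d,K)$-fan.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-transfer}}\label{ssec-transfer}

Call an ordered graph \emph{tidy} if, whenever $u<u'$ are two sources of the
same strand, all the left neighbors of $u'$ lie strictly to the right of~$u$. By
Lemma~\ref{lem-fan} and reflection, Theorem~\ref{thm-transfer} follows from the
next proposition.

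\begin{proposition}\label{pro-rich}
Let $\cB$ be a rich class. For every $c\ge1$ there is a tidy ordered graph $G$
with $\chi(G)>c$ whose strands are all polar and belong to~$\cB$.
\end{proposition}

Fix $\cB$ and $c$ for the rest of this subsection.

\begin{definition}
A \emph{configuration} is a pair $(G,Y)$, where $G$ is a tidy ordered graph whose
strands are polar and belong to $\cB$, and $Y$ is a nonempty proper subset of
$V(G)$ whose vertices have no right neighbors. The vertices of $Y$ are the
\emph{terminals}, and the graph $G-Y$ is the \emph{core}. The configuration is
\emph{$K$-wide} if $|Y|\ge K|V(G)\setminus Y|$.
\end{definition}

No two terminals are adjacent, so the neighbors of a terminal all lie in the
core. Given a $c$-coloring of the core, the \emph{shadow} of a terminal is the
set of colors that appear on its neighbors.

\begin{definition}
A configuration $(G,Y)$ is \emph{$\gamma$-spread} if for every $c$-coloring of
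its core and every set $S\subseteq[c]$, at most $\gamma|Y|$ terminals have
shadow~$S$. A real number $\gamma$ is \emph{attainable} if for every $K$ there
is a configuration that is $K$-wide and $\gamma$-spread.
\end{definition}

Define two constants, which depend only on $c$:
\[
 d=(c+1)2^c\quad\text{and}\quad \eta=\frac{2^{-c-1}}{3(d+1)}.
\]
The whole construction is contained in the following lemma.

\begin{lemma}\label{lem-step}
If $\gamma$ is attainable and $2^{-c}\le\gamma\le1$, then $\gamma-\eta$ is
attainable.
\end{lemma}

Let us first derive Proposition~\ref{pro-rich}. Edgeless graphs show that $1$ is
attainable. Applying Lemma~\ref{lem-step} finitely many times, we get a
$\gamma$-spread configuration $(G,Y)$ with $\gamma<2^{-c}$. If its core had a
$c$-coloring, then one of the $2^c$ subsets of $[c]$ would be the shadow of at
least $2^{-c}|Y|$ terminals. This is impossible, so $\chi(G)>c$.

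\begin{proof}[Proof of Lemma~\ref{lem-step}]
Let $K$ be given. We construct a $K$-wide and $(\gamma-\eta)$-spread
configuration. We make the following choices, in this order.
\begin{enumerate}
\item Let $F\in\cB$ be a $(d,2K)$-fan with parts $U$ and~$R$. For $r\in R$, let
$U_r\subseteq U$ be the set of its $d$ neighbors. Put $h=|U|+d|R|$.
\item Let $A\ge2$ be an integer such that $2^c\,c^{|U|}\,e^{-2\eta^2A}\le 1/4$.
\item Let $(G,Y)$ be a $\gamma$-spread configuration that is $K'$-wide for some
$K'\ge 4h^2A/\eta$. Let $w\ge1$ be the number of vertices in its core, and put
$N=Aw$.
\end{enumerate}

For each $u\in U$, take a copy $(G_u,Y_u)$ of $(G,Y)$, all these copies being
disjoint. Let $W$ be the union of their cores, so that $W$ has $|U|w$ vertices.
A $c$-coloring of $W$ assigns a shadow to each terminal of each copy.

A \emph{draw} consists of $h$ independent and uniformly random choices: a
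terminal $x_u\in Y_u$ for each $u\in U$, and a terminal $y_{u,r}\in Y_u$ for each
$r\in R$ and $u\in U_r$. The vertices $x_u$ will become the sources of a copy of
$F$, and the vertices $y_{u,r}$ will remain terminals.

Let $\psi$ be a $c$-coloring of $W$, and let $S\subseteq[c]$. Under $\psi$,
count the pairs $(u,r)$ for which $y_{u,r}$ has shadow $S$, and add the number of
vertices $r\in R$ for which none of the vertices $x_u$ with $u\in U_r$ has
shadow~$S$. The \emph{$(\psi,S)$-score} of the draw is this total divided by
$(d+1)|R|$. It lies in $[0,1]$.

\begin{claim}\label{cla-mean}
For any $\psi$ and $S$, the expected $(\psi,S)$-score of a draw is at most
$\gamma-3\eta$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla-mean}]
Let $p_u$ be the proportion of the vertices of $Y_u$ that have shadow~$S$. We
know that $p_u\le\gamma$. Fix $r\in R$, and put $t=\sum_{u\in U_r}p_u$, so that
$0\le t\le d\gamma$. The expected contribution of $r$ to the total is
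\[
 t+\prod_{u\in U_r}(1-p_u)\le t+e^{-t}\le d\gamma+e^{-d\gamma},
\]
because $t+e^{-t}$ is nondecreasing for $t\ge0$. From $\gamma\ge2^{-c}$ we get
\[
 e^{-d\gamma}\le e^{-(c+1)}\le 2^{-c-1}\le\gamma-2^{-c-1}.
\]
The expected score is therefore at most $\gamma-2^{-c-1}/(d+1)=\gamma-3\eta$.
\end{proof}

Perform $N$ independent draws. A draw is \emph{spoiled} if one of its choices
selects the same vertex as another of the $Nh$ choices.

\begin{claim}\label{cla-outcome}
With positive probability, at most $\eta N$ draws are spoiled, and for all
$\psi$ and $S$, the $(\psi,S)$-scores of the $N$ draws sum to at most
$(\gamma-2\eta)N$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla-outcome}]
Two different choices select the same vertex with probability at most $1/|Y|$.
A given draw is thus spoiled with probability at most
\[
 \frac{h\cdot Nh}{|Y|}\le\frac{h^2Aw}{K'w}\le\frac\eta4.
\]
By Markov's inequality, more than $\eta N$ draws are spoiled with probability at
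most~$1/4$.

Hoeffding's inequality~\cite{hoeffding} states that a sum of $N$ independent
random variables with values in $[0,1]$ exceeds its expectation by more than
$\eta N$ with probability at most $e^{-2\eta^2N}$. There are at most
$2^c c^{|U|w}$ pairs $(\psi,S)$. By Claim~\ref{cla-mean}, the probability that
the bound on the scores fails for some pair is at most
\[
 2^c\,c^{|U|w}\,e^{-2\eta^2Aw}\le
 \left(2^c\,c^{|U|}\,e^{-2\eta^2A}\right)^{w}\le\frac14.\qedhere
\]
\end{proof}

Fix an outcome as in Claim~\ref{cla-outcome}. Number the unspoiled draws by
$1,\dotsc,N'$, where $N'\ge(1-\eta)N$, and let $x_u^s$ and $y_{u,r}^s$ be the
choices of the $s$-th of them. All these vertices are distinct.

We now define an ordered graph $G'$ by inflating~$F$. Replace each $u\in U$ by an
interval of vertices carrying the graph $G_u$, from which we delete all the
terminals not chosen by any unspoiled draw. Replace each $r\in R$ by an interval
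of $N'$ new vertices $r^1,\dotsc,r^{N'}$. The intervals are ordered like the
vertices of~$F$. For each $s\in[N']$, each $r\in R$ and each $u\in U_r$, add the
edge $x_u^sr^s$. For a fixed $s$, the vertices $x_u^s$ and $r^s$ form a copy
$F^s$ of the ordered graph~$F$. Let $Y'$ be the set of all the vertices $r^s$
and $y_{u,r}^s$. It remains to check three properties of $(G',Y')$.

\emph{It is a configuration.} The vertices of $Y'$ have no right neighbors. The
left end of a new edge had no right neighbors before, its right end is a new
vertex, and the graphs $F^s$ are disjoint. Hence every strand of $G'$ is a
subgraph either of a strand of some $G_u$, or of some~$F^s$. In both cases, it is
polar and belongs to~$\cB$. No vertex of any $G_u$ has gained a left neighbor,
so the strands of the first kind satisfy the condition in the definition of a
tidy graph. Two sources of a strand of the second kind have the form $x_u^s$ and
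$x_{u'}^s$ with $u<u'$. The left neighbors of $x_{u'}^s$ lie in the interval
replacing $u'$, which is to the right of~$x_u^s$. Thus $G'$ is tidy.

\emph{It is $K$-wide.} The core of $G'$ consists of $W$ and of the
vertices~$x_u^s$. Since $N'\ge N/2\ge w$, it has $|U|(w+N')\le2|U|N'$ vertices.
On the other hand,
\[
 |Y'|=(d+1)|R|N'\ge 2K|U|N'.
\]

\emph{It is $(\gamma-\eta)$-spread.} Let $\varphi$ be a $c$-coloring of the core
of $G'$, let $\psi$ be its restriction to $W$, and let $S\subseteq[c]$. A
terminal $y_{u,r}^s$ has the same shadow in $G'$ under $\varphi$ as it has in
$G_u$ under~$\psi$. Suppose that a terminal $r^s$ has shadow $S$, and let
$u\in U_r$. Then $\varphi(x_u^s)\in S$. Since $\varphi$ is proper,
$\varphi(x_u^s)$ does not belong to the shadow of $x_u^s$ in $G_u$ under~$\psi$.
That shadow is therefore different from $S$, for every $u\in U_r$.

We see that every terminal of $G'$ with shadow $S$ is counted in the
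$(\psi,S)$-score of its draw. The number of such terminals is thus at most
\[
 (d+1)|R|(\gamma-2\eta)N\le\frac{\gamma-2\eta}{1-\eta}\,|Y'|
 \le(\gamma-\eta)|Y'|,
\]
where the last inequality uses $\gamma\le1$. This proves Lemma~\ref{lem-step},
and with it Proposition~\ref{pro-rich} and Theorem~\ref{thm-transfer}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{ssec-main}

We first determine the strands of a forced graph, and then the way in which they
can meet. Neither step requires the graph to be connected.

\begin{lemma}\label{lem-strands}
Every strand of a forced graph is a z-tree.
\end{lemma}
\begin{proof}
Let $C$ be a strand of $H$ that is not a z-tree. By
Proposition~\ref{pro-linear}, the class of $C$-avoiding graphs has unbounded
average degree. Theorem~\ref{thm-transfer} then gives graphs of arbitrarily large
chromatic number whose strands all avoid~$C$. By Observation~\ref{obs-strand},
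these graphs avoid~$H$.
\end{proof}

For the second step, we compare our construction with the \emph{shift graph} of
Erd\H os and Hajnal~\cite{eh}. Its vertices are the pairs $(i,j)$ with
$1\le i<j\le n$, ordered lexicographically, and $(i,j)$ is adjacent to $(j,k)$
whenever $i<j<k$.

\begin{fact}\label{fac-shift}
The shift graph has chromatic number at least $\log_2 n$. If $v<v'$ are two
sinks of the same strand of the shift graph, then all the right neighbors of $v$
lie strictly to the right of~$v'$.
\end{fact}
\begin{proof}
Given a proper coloring, let $S_i$ be the set of colors of the vertices with
first coordinate~$i$. For $i<j$, the color of $(i,j)$ belongs to $S_i$ but not
to~$S_j$. The $n$ sets $S_i$ are thus distinct, which proves the first statement.

Two edges with a common left end or a common right end have the same middle
index~$j$. Hence all the sinks of a strand have the same first coordinate~$j$.
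Their right neighbors have first coordinates larger than~$j$.
\end{proof}

\begin{lemma}\label{lem-junction}
Let $H$ be forced, and let $v$ be a sink of a strand $C$ of $H$ and a source of
a strand $C'$ of~$H$. Then $v$ is the last vertex of $C$ and the first vertex
of~$C'$.
\end{lemma}
\begin{proof}
By reflection, it is enough to prove the statement about~$C$. Suppose that the
last vertex $v'$ of $C$ is different from~$v$. Then $v<v'$ are two sinks of~$C$.
Let $z$ be a right neighbor of $v$ in~$H$.

Since $H$ is forced, it occurs in a shift graph. Observation~\ref{obs-strand} and
Fact~\ref{fac-shift} show that $z>v'$.

Now apply Proposition~\ref{pro-rich} to the class of all ordered graphs, and
reflect the result. We get graphs of arbitrarily large chromatic number in
which, for any two sinks of the same strand, the right neighbors of the earlier
one lie strictly to the left of the later one. The graph $H$ occurs in one of
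them, and so $z<v'$, a contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{thm-main} by showing that (a)
implies~(b). Let $H$ be connected and forced. Its strands are z-trees by
Lemma~\ref{lem-strands}. By Observation~\ref{obs-strand} and
Lemma~\ref{lem-junction}, a vertex that belongs to more than one strand belongs
to exactly two, and it is the last vertex of one and the first vertex of the
other. In this situation, call the second strand the \emph{successor} of the
first. Each strand has at most one successor, and is the successor of at most one
strand. A successor ends further to the right than its predecessor, so the
strands form disjoint chains of successors. Since $H$ is connected, there is only
one chain $Z_1,\dotsc,Z_m$, and $H=Z_1\circ\dotsb\circ Z_m$. \qed

\medskip
For example, the path $Q$ from the introduction is a single strand. It has an
overloaded source, so it is not a z-tree, and $f(Q)=\infty$.

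\subsection{Chromatic number versus average degree}\label{ssec-more}

Theorem~\ref{thm-transfer} places no restriction on the number of forbidden
subgraphs. Together with Observation~\ref{obs-strand}, it shows that for
connected polar patterns, chromatic number is no stronger than average degree.

\begin{corollary}
Let $\cH$ be a finite or infinite set of connected polar ordered graphs, each
with at least one edge. The ordered graphs avoiding all the members of $\cH$ have
bounded chromatic number if and only if they have bounded average degree.
\end{corollary}

A similar statement holds for unordered graphs.

\begin{corollary}\label{cor-unordered}
Let $\cG$ be a class of graphs closed under taking subgraphs. Suppose that for
every $k$, every graph of sufficiently large chromatic number has a subgraph in
$\cG$ of average degree greater than~$k$. Then the same is true for every graph
of sufficiently large average degree.
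\end{corollary}
\begin{proof}
Suppose that the conclusion fails for some~$k$. Let $\cB$ be the class of those
ordered graphs in which every subgraph that belongs to $\cG$ has average degree
at most~$k$. This class is closed under taking subgraphs and has unbounded
average degree. Let $G$ be a graph provided by Theorem~\ref{thm-transfer}, and
let $G_0\in\cG$ be a subgraph of~$G$. The intersection of $G_0$ with any strand
of $G$ belongs to $\cG$, and so has average degree at most~$k$. Every vertex lies
in at most two strands, so $G_0$ has average degree at most~$2k$. As $\chi(G)$
can be arbitrarily large, this contradicts the assumption.
\end{proof}

Erd\H os and Hajnal (see~\cite{erdos69}) asked whether large chromatic number
forces a subgraph of girth at least $g$ and large chromatic number.
Thomassen~\cite{thomassen} asked the analogous question for average degree.
Taking for $\cG$ the graphs of girth at least $g$, we see that a negative answer
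to the second question for a given $g$ implies a negative answer to the first
question for the same~$g$.

\section{Open problems and further directions}

Theorem~\ref{thm-main} applies to each component of a forced graph, but this
does not suffice to characterize the disconnected ones. For instance, the bonnet
on the vertices $1<\dotsb<5$ with edges $12$, $15$ and $34$ has two components,
both of them z-trees. It does not occur in a shift graph, where the right
neighbors of a vertex form an independent interval.

\begin{problem}
Which disconnected ordered forests are forced?
\end{problem}

For a connected forced graph $H$ with $k$ edges, the complete graph on $k$
vertices and Theorem~\ref{thm-main} give $k\le f(H)\le2k-1$.

\begin{problem}
What is the largest value of $f(Z)$ for a z-tree $Z$ with $k$ edges?
\end{problem}

The graphs of Theorem~\ref{thm-transfer} have fractional chromatic number at most
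four. To see this, select each strand independently with probability $1/2$, and
take the vertices that are not sources of a selected strand and not sinks of an
unselected one. This set is independent, and contains each vertex with
probability at least~$1/4$. Our method therefore says nothing about the following
question.

\begin{problem}
Does every ordered graph of sufficiently large fractional chromatic number
contain the path~$Q$?
\end{problem}

Finally, one may replace the linear order by a cyclic one. The cyclically ordered
trees forced by large average degree are determined in~\cite{fkmv}. To avoid a
cyclically ordered tree, one has to avoid all its linear orderings
simultaneously, and these need not be polar.

\begin{problem}
Which cyclically ordered trees are forced by large chromatic number?
\end{problem}

\end{document}
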